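# Watermelons with many legs on the half-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a uniform spanning forest on the half-plane square lattice contains a watermelon with $k$ legs and length $r$ attached to an open or closed boundary. Nurligareev and Povolotsky found its power law decay for fixed $k$. We obtain the asymptotics, with relative error tending to zero, in the whole range $1\le k\le r$. Among watermelons with $k=o(r)$, the power law holds exactly when $k=o(\sqrt r)$. At $r/k=1+\sqrt2$ there is a third-order phase transition, and the crossover is given by the GOE Tracy–Widom distribution. We also find the growth with $k$ of the constants in the power law. The proofs represent the Kirchhoff determinant as a log-gas with a hard wall, which is analysed by a loop equation on one side of the transition and by a Fredholm determinant identity on the other.

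## 1. Introduction

Kirchhoff's theorem [1] turns the enumeration of spanning trees and forests into the evaluation of determinants, and Wilson's algorithm [2] identifies their branches with loop-erased random walks. This makes the uniform spanning forest one of the few critical models in which non-local events can be treated exactly on the lattice. A basic example is the watermelon, a family of $k$ disjoint branches joining two groups of neighbouring sites at distance $r$.

The exponents of watermelons were predicted for dense polymers by Duplantier and Saleur [3]. Kenyon [4] derived crossing exponents for spanning trees, and Fomin [5] found the determinant for non-intersecting loop-erased walks, whose scaling limit was studied by Kozdron and Lawler [6]. General boundary connection probabilities were computed by Kenyon and Wilson [7] and by Karrila, Kytölä and Peltola [8].

Nurligareev and Povolotsky [9] obtained the power laws $r^{-k(k+1)}$ and $r^{-k(k-1)}$ for watermelons at the open and closed boundary of the half-plane, together with their lattice constants. Karrila, Lafay, Peltola and Roussillon [10] have since found the scaling limits of all boundary connection probabilities of fused branches in wired domains. Links with random matrices appear in the work of Arista and O'Connell [11] and, for branches leaving an interior point, of Berestycki, Lis, Liu and Peltola [12].

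In these asymptotic results the number of branches is fixed while the distances grow. They do not say for how many legs the power law remains valid, or what replaces it afterwards. We answer both questions in the setting of [9], for every $k$ up to the largest possible value $k=r$, at which the two groups of sites touch.

The article is organized as follows. Section 2 contains the definitions, the results and a comparison with earlier work. In Section 3 we recall the determinantal formulas and write the Green function as a sequence of moments. The resulting Hankel determinant is analysed in Section 4. Section 5 returns to the two boundary conditions and completes the proofs.

## 2. Spanning forests and watermelons

### 2.1. Definitions and results

The half-lattice with *open* boundary has vertex set $\mathbb Z\times\mathbb Z_{\ge0}$, and the one with *closed* boundary has vertex set $\mathbb Z\times\mathbb Z_{>0}$. Restrict either of them to the box $|x|,y\le N$. Let $\partial_N$ consist of the left, right and top sides of the box and, in the open case, of the row $y=0$. For $1\le k\le r$ put
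$$I=\{(i,1)\}_{1\le i\le k},\qquad J=\{(i+r,1)\}_{1\le i\le k}.$$
Choose uniformly a spanning forest in which every tree contains exactly one site of $I\cup\partial_N$. It is a *watermelon* if every tree rooted in $I$ contains a site of $J$. As in [9], $P_k^{\rm op}(r)$ and $P_k^{\rm cl}(r)$ denote the limits of the probability of this event as $N\to\infty$.

For a function $\psi$ on the unit circle, write $\psi_n$ for its Fourier coefficients and $D_k[\psi]=\det[\psi_{i-j}]_{0\le i,j<k}$. Define
$$\phi(\alpha)=2-\cos\alpha-\sqrt{(1-\cos\alpha)(3-\cos\alpha)},\qquad H_k(r)=\det[\phi_{r-k+1+i+j}]_{0\le i,j<k},$$
and $M_k=\pi^{-k}\prod_{j=0}^{k-1}j!\,(j+1)!$. In this notation, the main theorem of [9] says that for fixed $k$ and $r\to\infty$,
$$P_k^{\rm op}(r)\sim\frac{M_k}{D_k[\phi]}\,r^{-k(k+1)},\qquad P_{k+1}^{\rm cl}(r)\sim\frac{M_k}{D_k[1-\phi]}\,r^{-k(k+1)}.\tag{1}$$

Throughout the paper,
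$$\vartheta=\frac\pi8,\quad q=\tan\vartheta=\sqrt2-1,\quad a=q^2,\qquad \kappa=k+\frac12,\quad \tau=\frac\kappa r,\quad s=\Big(\frac{2r}q\Big)^{2/3}(\tau-q).$$

The following quantities describe long watermelons, for which $\tau<q$. Put
$$S_k(r)=M_k\prod_{i=1}^k\prod_{j=1}^{k+1}\frac1{r+i+j-k-\frac32},\qquad X(\zeta)=\frac{(1+\tau\zeta)(1+\tau/\zeta)}{(1+\tau)^2}.$$
Let $\lambda,\mu\in(0,1)$ solve the quadratic equations $X(-\lambda)=a$ and $X(\mu)=1/a$, and let
$$\chi(\zeta)=\frac{(1+\lambda\zeta)(1-\mu\zeta)}{1+\tau\zeta}.$$

For short watermelons we need
$$Q_+(\tau)=\tau^2\log q-\tfrac12(1-\tau)^2\log(1-q)-\tfrac12(1+\tau)^2\log(1+q),$$
$$c_0=2^{-31/48}\sqrt\pi\,e^{\frac32\zeta_R'(-1)}(\sin\vartheta)^{-1/8}\big[(1+\cos\vartheta)(1+\sin\vartheta)\big]^{1/4},$$
where $\zeta_R$ is the Riemann zeta function. Let $F_1$ be the GOE Tracy–Widom distribution function [13]. It is continuous and positive, and by [14] it equals the Fredholm determinant $\det(1-\mathrm{Ai}(s+x+y))$ on $L^2(0,\infty)$.

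**Theorem 2.1.** *We have*
$$P_k^{\rm op}(r)=\frac{H_k(r)}{D_k[\phi]}\quad(1\le k\le r),\qquad P_{k+1}^{\rm cl}(r)=\frac{H_k(r)}{D_k[1-\phi]}\quad(1\le k<r),\tag{2}$$
*and the common numerator behaves as follows.*

*(i) There is an absolute constant $s_0>0$ such that, whenever $s\le-s_0$,*
$$H_k(r)=S_k(r)\,\chi(1)^{-\kappa}\,\chi(-\tau)^{-(r-\kappa)/2}\left[\frac{\chi(-\tau)}{\chi(-\lambda)\chi(\mu)}\right]^{1/8}\big(1+O(|s|^{-3/2})\big),\tag{3}$$
*with an absolute constant in the error term.*

*(ii) Fix $s_1>0$. As $r\to\infty$, uniformly over all $k\le r$ with $s\ge-s_1$,*
$$H_k(r)=c_0(\kappa+qr)^{3/8}\left(\frac{1+\cos\vartheta}{1+\sin\vartheta}\right)^{r/2}\left(\frac{1+\cos\vartheta}{2-2\sin\vartheta}\right)^{\kappa/2}e^{r^2Q_+(\tau)}\,F_1(s)\,(1+o(1)).\tag{4}$$

Every sequence of pairs $(k,r)$ with $r\to\infty$ has a subsequence on which either $s\to-\infty$ or $s$ is bounded below. Thus no regime is left out. For fixed $k$, part (i) recovers (1) with relative error $O(1/r)$.

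The denominators in (2) do not depend on $r$. Let $G_B$ be the Barnes function, $\mathsf C$ Catalan's constant, and $E=\exp\sum_{n\ge1}n(\log\phi)_n^2$.

**Theorem 2.2.** *As $k\to\infty$,*
$$D_k[\phi]\sim E\,e^{-4k\mathsf C/\pi},\qquad D_k[1-\phi]\sim G_B(3/2)^2E^{1/4}\,k^{1/4}e^{-(2k+1)\mathsf C/\pi}.$$

To state two consequences, put
$$Q_-(\tau)=\tau^2\log\tau-\tfrac12(1-\tau)^2\log(1-\tau)-\tfrac12(1+\tau)^2\log(1+\tau),$$
and let $Q=Q_-$ for $\tau\le q$ and $Q=Q_+$ for $\tau\ge q$.

**Corollary 2.3.** *(a) For $k\le r/4$, the ratio of either side of either relation in (1), left over right, equals*
$$\exp\left[\frac{k^4}{12r^2}+O\Big(\frac{k^3}{r^2}+\frac{k^6}{r^4}+\frac1r\Big)\right].$$
*In particular, if $k=o(r)$, then (1) holds if and only if $k^2/r\to0$.*

*(b) Uniformly in the ranges of (2), both $\log P_k^{\rm op}(r)$ and $\log P^{\rm cl}_{k+1}(r)$ equal $r^2Q(\tau)+O(k+\log r)$. The function $Q$ is twice continuously differentiable, and $Q'''$ jumps from $q^{-2}$ to $0$ at $\tau=q$.*

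### 2.2. Discussion of the results

The equality of the two numerators in (2) is the duality already observed in [9]. We show that this numerator is the partition function of a log-gas on $[a,1]$. The endpoint $x=1$ corresponds to long lattice waves and produces the power law. The endpoint $x=a$ corresponds to the shortest wave that the lattice supports, so it is invisible in a continuum limit at fixed $k$. The gas reaches it when $r/k=1/q=1+\sqrt2$.

Third-order transitions caused by a wall go back to Gross and Witten [15]; see [16] for a review. They are known for non-intersecting Brownian paths [17] and for the six-vertex model [18]. The appearance of $F_1$ in integrals over the orthogonal and symplectic groups is due to Baik and Rains [19]. To our knowledge, the transition has not been identified before for spanning forests.

Once the log-gas is known, a fixed ratio $\tau\ne q$ leads to Hankel determinants of the type treated by Charlier and Gharakhloo [20]. Their theorems concern a fixed regular potential, and cover neither $\tau\to0$ nor $\tau\to q$. A singular wall at the edge of the spectrum was studied for the Gaussian weight in [21]. Our proofs do not use these results.

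Part (i) is proved with the loop equation, in the spirit of Johansson [22]. Part (ii) rests on an identity of Basor and Ehrhardt [23]. The idea of applying such an identity to a regularized singular symbol, and then comparing with a pure singularity, is taken from Basor and Widom [24].

The two parts are proved independently, which gives a check on the constants. Comparing (3) and (4) as $s\to-\infty$ slowly yields
$$F_1(s)\sim2^{-11/48}e^{\zeta_R'(-1)/2}|s|^{-1/16}\exp\big(-|s|^3/24-|s|^{3/2}/(3\sqrt2)\big),$$
which is the tail found by Baik, Buckingham and DiFranco [25].

## 3. Forest determinants and the Green function

### 3.1. Matrix tree theorem

Let $G^N$ be the inverse of the Laplacian of the box with Dirichlet conditions on $\partial_N$. We use the all-minors matrix tree theorem [26], combined with Jacobi's complementary minor formula as in [9, Section 3.1]. It states that, up to a common factor:

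- $\det G^N|_{I\times I}$ counts the forests rooted at $I\cup\partial_N$;
- $\det G^N|_{I\times J}$ counts the watermelons, each with the sign of the bijection $I\to J$ that it induces.

By planarity only the nested bijection occurs. Therefore, if $I$ is listed from right to left and $J$ from left to right, the watermelon probability in the box is
$$\det G^N|_{I\times J}\,\big/\det G^N|_{I\times I}.\tag{5}$$
The entry $(i,j)$ of the numerator, $0\le i,j<k$, refers to two sites at distance $r-k+1+i+j$.

### 3.2. Green function

Take two sites of the row $y=1$ at distance $n$. By the image method [9, Section 3.2], as $N\to\infty$ the corresponding entry of $G^N$ is $G(n)+o(1)$ in the open case and $\Omega_N+\gamma(n)+o(1)$ in the closed case. Here $\Omega_N\to\infty$ does not depend on the sites, and
$$G(n)=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\frac{\cos n\alpha\,\sin^2\beta}{2-\cos\alpha-\cos\beta}\,d\alpha\,d\beta,\qquad \gamma(n)=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\frac{\cos n\alpha\,\cos^2(\beta/2)-1}{2-\cos\alpha-\cos\beta}\,d\alpha\,d\beta.$$

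**Lemma 3.1.** *We have $G(n)=\phi_n$ and*
$$\gamma(n+1)-2\gamma(n)+\gamma(n-1)=G(n)-\delta_{n,0}.\tag{6}$$
*Moreover, for $n\ge0$,*
$$G(n)=\frac1{2\pi}\int_a^1x^{n-2}(1-x)\sqrt{(x-a)(a^{-1}-x)}\,dx.\tag{7}$$

*Proof.* If $0<x<1$, $x+x^{-1}=2u$ and $n\ge0$, then
$$\frac1\pi\int_0^\pi\frac{\cos n\alpha}{u-\cos\alpha}\,d\alpha=\frac{2x^n}{x^{-1}-x},\qquad\frac1\pi\int_0^\pi\frac{\sin^2\beta}{u-\cos\beta}\,d\beta=x.$$
Since $\phi+\phi^{-1}=4-2\cos\alpha$, the second formula gives $G(n)=\phi_n$.

The first formula gives $G(n)=\frac2\pi\int_0^\pi x^n(x^{-1}-x)^{-1}\sin^2\beta\,d\beta$ with $x=\phi(\beta)$. This variable decreases from $1$ to $a$, and
$$\frac{\sin\beta\,d\beta}{x^{-1}-x}=-\frac{dx}{2x},\qquad\sin\beta=\frac{(1-x)\sqrt{(x-a)(a^{-1}-x)}}{2x}.$$
This proves (7). Finally, (6) follows from
$$2(1-\cos\alpha)\cos^2(\beta/2)+\sin^2\beta=(1+\cos\beta)(2-\cos\alpha-\cos\beta).\qquad\square$$

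## 4. Asymptotics of the Hankel determinant

Below, $C$ and $c$ are positive constants that may change from line to line. They are absolute, except that in Section 4.3 they may depend on $s_1$.

### 4.1. The log-gas

Let $w$ be a weight on a compact interval $\mathcal I$. We assume that it is positive and continuous inside $\mathcal I$, with at most integrable power singularities at the ends. Heine's formula reads
$$Z_k[w]:=\det\Big[\int_{\mathcal I}x^{i+j}w\,dx\Big]_{0\le i,j<k}=\frac1{k!}\int_{\mathcal I^k}\prod_{i<j}(x_i-x_j)^2\prod_iw(x_i)\,dx_i.$$
By Lemma 3.1,
$$H_k(r)=Z_k\Big[\frac1{2\pi}x^{r-k-1}(1-x)\sqrt{(x-a)(a^{-1}-x)}\Big],\qquad\mathcal I=[a,1].\tag{8}$$

The normalized integrand in Heine's formula defines a gas of $k$ particles. We recall some standard facts about it [27]. Let $\mathcal P_k$ be the space of polynomials of degree less than $k$. Let $\Pi$ be the orthogonal projection of $L^2(\mathcal I)$ onto $\sqrt w\,\mathcal P_k$, with kernel $K$. Write $L[f]=\sum_if(x_i)$. Then $\mathbb EL[f]=\int f\varrho$, where
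$$\varrho(x)=K(x,x)=\max_{u\in\mathcal P_k\setminus\{0\}}\frac{|u(x)|^2w(x)}{\int|u|^2w},\tag{9}$$
and
$$\mathrm{Cov}(L[f],L[h])=\frac12\iint(f(x)-f(y))(h(x)-h(y))K(x,y)^2\,dx\,dy.\tag{10}$$
For the weights $we^{th}$, we have $\partial_t\log Z_k=\mathbb EL[h]$ and $\partial_t\mathbb EL[f]=\mathrm{Cov}(L[f],L[h])$.

If $w'$ is integrable and $\psi$ is smooth, integration by parts gives the loop equation
$$\mathbb E\Big[\sum_{i,j}\frac{\psi(x_i)-\psi(x_j)}{x_i-x_j}+L[\psi w'/w]\Big]=\psi\varrho\,\Big|_{\partial\mathcal I},\tag{11}$$
in which the diagonal terms are $\psi'(x_i)$. We also use Selberg's formula on $[0,1]$,
$$Z_k[x^{\alpha-1}(1-x)^{\beta-1}]=\prod_{j=0}^{k-1}\frac{j!\,\Gamma(\alpha+j)\Gamma(\beta+j)}{\Gamma(\alpha+\beta+k+j-1)},\tag{12}$$
and the expansion
$$\log G_B(z+1)=\tfrac12z^2\log z-\tfrac34z^2+\tfrac z2\log2\pi-\tfrac1{12}\log z+\zeta_R'(-1)+O(z^{-2}).\tag{13}$$

The next two estimates hold for every weight. Put $R_z=\sum_i(z-x_i)^{-1}$.

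**Lemma 4.1.** *For $z\notin\mathcal I$, we have $\mathbb E|R_z-\mathbb ER_z|^2\le\mathrm{dist}(z,\mathcal I)^{-2}$.*

*Proof.* By (10), the left side is the squared Hilbert–Schmidt norm of $(1-\Pi)(z-x)^{-1}\Pi$. For $u\in\mathcal P_k$, the function $u(x)/(z-x)$ differs from $u(z)/(z-x)$ by an element of $\mathcal P_k$. So this operator has rank at most one. Its Hilbert–Schmidt norm therefore equals its operator norm, which is at most $\mathrm{dist}(z,\mathcal I)^{-1}$. $\square$

**Lemma 4.2.** *Let $x_0$ be a real number outside the interior of $\mathcal I$, and let $0\le t\le2$. If $f$ is absolutely continuous, then replacing $w$ by $|x-x_0|^tw$ changes $\mathbb EL[f]$ by at most $\int_{\mathcal I}|f'|$.*

*Proof.* It suffices to show that the expected number of particles to the right of any point changes by at most one. Since $\log|x-x_0|$ is monotone on $\mathcal I$, (10) shows that this number is monotone in $t$. So we may take $t=2$. Both $\sqrt w\,\mathcal P_k$ and $(x-x_0)\sqrt w\,\mathcal P_k$ are hyperplanes in $\sqrt w\,\mathcal P_{k+1}$. Hence the two densities (9) differ by $e_1^2-e_2^2$, where $e_1,e_2$ are unit vectors of $L^2(\mathcal I)$. $\square$

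### 4.2. Long watermelons

Let $\tau<q$ and $m=r-\kappa$. Define
$$w_0(x)=x^m(1-x),\qquad g(x)=\frac12\log\frac{(x-a)(a^{-1}-x)}{4x},\qquad w_t=w_0e^{tg}\quad(0\le t\le1).$$
The function $g=\frac12\log\frac{6-x-1/x}{4}$ increases on $(a,1]$, and $g(1)=0$. By (8) and (12),
$$\pi^kH_k(r)=Z_k[w_1]\ \text{ on }[a,1],\qquad\pi^kS_k(r)=Z_k[w_0]\ \text{ on }[0,1].$$

Put
$$x_*=\Big(\frac{1-\tau}{1+\tau}\Big)^2,\qquad\delta=x_*-a,\qquad b=a+\frac\delta2.$$
Since $\delta\asymp q-\tau$, we have $r\delta^{3/2}\asymp|s|^{3/2}$. The gas is approximated by a measure $\omega$ of mass $\kappa$ on $[x_*,1]$, defined by
$$Y_0(z):=\frac{r+\kappa}{2z}\sqrt{\frac{z-x_*}{z-1}}=\frac m{2z}+\int\frac{d\omega(x)}{z-x},\qquad d\omega=\frac{r+\kappa}{2\pi x}\sqrt{\frac{x-x_*}{1-x}}\,dx.$$
The square root in $Y_0$ tends to $1$ at infinity.

We first show that the gas rarely goes to the left of $b$. The argument is an $L^2$ version of the weighted Bernstein–Walsh inequality [28].

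**Lemma 4.3.** *Consider the gas with weight $w_t$ on an interval with right end $1$ that contains $[x_*,1]$. At every point $x<x_*$ of this interval,*
$$\varrho(x)\le\frac{\exp\big(-\frac23r(x_*-x)^{3/2}\big)}{\pi(x_*-x)}.$$

*Proof.* Let $\mathcal G(z)=\int\log(z-y)\,d\omega(y)$ and $\Phi(x)=\mathrm{Re}\,\mathcal G(x)+\frac m2\log x$. The function $\Phi$ is continuous, and it is constant on $[x_*,1]$ because $Y_0$ has imaginary boundary values there. On $(0,x_*)$ we have $\Phi'=Y_0\ge\frac r2\sqrt{x_*-x}$.

For $u\in\mathcal P_k$ put $F(z)=u(z)^2(z-1)e^{-2\mathcal G(z)}$. Since $2\kappa$ is an integer, $F$ is analytic off $[x_*,1]$. It is bounded, it is $O(z^{-2})$ at infinity, and $|F|=|u|^2w_0e^{-2\Phi}$ on $(0,1)$. Cauchy's formula along the two sides of the cut gives
$$|u(x)|^2w_0(x)\le\frac{e^{2\Phi(x)-2\Phi(x_*)}}{\pi(x_*-x)}\int_{x_*}^1|u|^2w_0.$$
Because $g$ increases, the same inequality holds with $w_t$ in place of $w_0$. Now apply (9). $\square$

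Integrating this bound shows that the probability of finding a particle to the left of $b$ is $O(|s|^{-3/2})$. We choose $s_0$ so that it is at most $1/2$. Let $\mathbb E_t$ and $\varrho_t$ refer to the gas with weight $w_t$ on $[b,1]$. Then
$$\log\frac{H_k(r)}{S_k(r)}=\int_0^1\mathbb E_tL[g]\,dt+O(|s|^{-3/2}),\qquad\varrho_t(b)\le\frac C\delta.\tag{14}$$

Introduce the signed measure $\nu_t=\varrho_t\,dx+\frac12\delta_1-\omega$ on $[b,1]$, where $\delta_1$ is the unit mass at $1$. It has total mass zero. Let $U_t(z)=\int(z-x)^{-1}d\nu_t(x)$.

**Lemma 4.4.** *We have $|U_t(z)|\le C/\mathrm{dist}(z,[b,1])$.*

*Proof.* Start with the gas with weight $w_0$ on $[0,1]$. Put
$$W=\mathbb ER_z,\qquad V=\mathbb E(R_z-W)^2,\qquad Y=W+\frac m{2z}+\frac1{2(z-1)}.$$
With $\psi(x)=(z-x)^{-1}$, equation (11) says that $W^2+V+\big(\frac mz+\frac1{z-1}\big)W$ is a linear combination of $1/z$ and $1/(z-1)$. Hence
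$$Y^2+V-Y_0^2-\frac1{4z(z-1)^2}$$
is rational, with at most simple poles at $0$ and $1$. It is $O(z^{-3})$ at infinity, so it vanishes. Writing $\eta=\mathrm{Im}\,z>0$ and using Lemma 4.1, we get
$$|Y^2-Y_0^2|\le2\eta^{-2}.$$

We claim that $|Y-Y_0|\le5/\eta$. If $\eta|Y_0|\le2$, then $\eta|Y|\le\sqrt6$ and the claim is clear. Suppose $\eta|Y_0|>2$. Since $Y_0$ is the Stieltjes transform of a positive measure, $|Y_0'|\le|Y_0|/\eta$, so $\eta|Y_0|$ does not decrease along the vertical ray above $z$. On this ray $|Y^2/Y_0^2-1|<1/2$, and $Y/Y_0\to1$ at infinity. Thus $\mathrm{Re}(Y/Y_0)>0$, which gives $|Y+Y_0|\ge|Y_0|$ and proves the claim.

Now condition the gas to lie in $[b,1]$. This event has probability at least $1/2$, so $W$ changes by at most $\sqrt2/\eta$, by Lemma 4.1. Next multiply the weight successively by $(x-a)^{t/2}$, $(a^{-1}-x)^{t/2}$ and $x^{-t/2}$. By Lemma 4.2, read backwards for the last factor, each step changes $W$ by at most $\int|z-x|^{-2}dx\le\pi/\eta$. Therefore $|U_t(z)|\le C/|\mathrm{Im}\,z|$.

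Finally, $\log|U_t|$ is subharmonic off $[b,1]$. The mean of $\log|\mathrm{Im}\,\xi|$ over any circle of radius $d$ is at least $\log(d/2)$. The mean value inequality gives $|U_t(z)|\le2C/d$ for every $d<\mathrm{dist}(z,[b,1])$. $\square$

**Lemma 4.5.** *Uniformly in $t\in[0,1]$,*
$$\int g\,d\nu_t=-\frac t4\log\frac{\chi(-\lambda)\chi(\mu)}{\chi(-\tau)}+O(|s|^{-3/2}).$$

*Proof.* Define $W,V,Y$ as above, now for $\mathbb E_t$, so that $Y=Y_0+U_t$. Let $\mathcal D=\mathbb C\setminus((-\infty,a]\cup[a^{-1},\infty))$. We write $\equiv$ for equality up to a function that is analytic in $\mathcal D$ apart from a possible simple pole at $1$. Equation (11) gives
$$W^2+V+\Big(\frac mz+\frac1{z-1}+tg'\Big)W+\frac{\varrho_t(b)}{z-b}\equiv0.$$
Since $Y_0^2\equiv0$, this becomes
$$2Y_0U_t+tg'Y_0+\mathcal R\equiv0,\qquad\mathcal R=U_t^2+V+tg'U_t-\frac1{4(z-1)^2}+\frac{\varrho_t(b)}{z-b}.$$
Let $\sigma(z)=\sqrt{(z-x_*)(z-1)}\sim z$. Multiplying by $z(z-1)/(r+\kappa)$, we find that
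$$\sigma U_t+\frac t2\sigma g'+\frac{z(z-1)}{r+\kappa}\mathcal R\tag{15}$$
extends analytically to $\mathcal D$.

Let $\Gamma$ be the positively oriented boundary of the quadrilateral with vertices $a+\delta/4$, $1-i$, $2$, $1+i$. Take a real $z\le a$ or $z\ge a^{-1}$, and integrate (15) over $\xi\in\Gamma$ against $d\xi/(2\pi i(z-\xi))$. The total is zero. The first term contributes $\sigma(z)U_t(z)$, because this function vanishes at infinity.

Consider the third term. On $\Gamma$ we have $\mathrm{dist}(\xi,[b,1])\ge c|\xi-a|$ and $|z-\xi|\ge|z-b|/2$. By Lemmas 4.1 and 4.4, the first four terms of $\mathcal R$ are $O(|\xi-a|^{-2})$, and $\int_\Gamma|\xi-a|^{-2}|d\xi|\le C/\delta$. The last term of $\mathcal R$ is evaluated by its residue and bounded by (14). Altogether the third term of (15) contributes $O(1/(r\delta|z-b|))$.

For the second term, write $g'(\xi)=\frac12\sum_y\epsilon_y(\xi-y)^{-1}$, where $y$ runs over $a,a^{-1},0$ with signs $\epsilon_y=1,1,-1$. The function $\frac{\sigma(\xi)-\sigma(y)}{\xi-y}-1$ is analytic off $[x_*,1]$ and vanishes at infinity. It differs from $\sigma(\xi)/(\xi-y)$ by a function analytic in $\mathcal D$. Since $|\sigma(z)|\ge c|z-b|^{1/2}$, we conclude that
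$$U_t(z)=-\frac t{4\sigma(z)}\sum_y\epsilon_y\Big(\frac{\sigma(z)-\sigma(y)}{z-y}-1\Big)+O\Big(\frac1{r\delta|z-b|^{3/2}}\Big).\tag{16}$$

Put $z=X(\zeta)$ with $|\zeta|<1$. Then $\sigma=\tau(1+\tau)^{-2}(\zeta^{-1}-\zeta)$ and $dz=-\sigma\,d\zeta/\zeta$. The three points $y$ correspond to $\zeta_y=-\lambda,\mu,-\tau$, so $\chi(\zeta)=\prod_y(1-\zeta_y\zeta)^{\epsilon_y}$. The bracket in (16) equals $2\zeta_y\zeta/(1-\zeta_y\zeta)$. Thus the main term of $U_t\,dz$ is $-\frac t2\,d\log\chi(\zeta)$.

Because $\nu_t$ has mass zero, $\int\log|x-y|\,d\nu_t(x)$ is the integral of $U_t$ from infinity to $y$ along the real half-line that avoids $[b,1]$. By (16) it equals $-\frac t2\log\chi(\zeta_y)+O(1/(r\delta^{3/2}))$. Summing with the coefficients $\epsilon_y/2$ proves the lemma. $\square$

*Proof of (3).* Since $g(1)=0$, we have $\mathbb E_tL[g]=\int g\,d\omega+\int g\,d\nu_t$. For $x=X(\zeta)$ with $\zeta=e^{i\theta}$, the distance $|x-y|$ is a constant multiple of $|1-\zeta_y\zeta|^2$. Hence $g(x)=\log|\chi(\zeta)/\chi(1)|$. The measure $\omega$ is the image of
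$$\frac1{4\pi}\Big[r+\kappa-(r-\kappa)\frac{1-\tau^2}{|1+\tau\zeta|^2}\Big]d\theta,\qquad|\theta|\le\pi.$$
Poisson's formula gives
$$\int g\,d\omega=-\kappa\log\chi(1)-\frac{r-\kappa}2\log\chi(-\tau).\tag{17}$$
Insert (17) and Lemma 4.5 into (14). $\square$

### 4.3. Short and critical watermelons

Assume now that $s\ge-s_1$ and that $r$ is large. Put $n=r-k-1\ge-1$ and $p=\tan^2(\vartheta/2)$. For an even function $\psi$ on the circle, regarded as a function of $y=\cos\theta$, define
$$T_k[\psi]=\det[\psi_{i-j}-\psi_{i+j+2}]_{0\le i,j<k}=2^{k(k-1)}Z_k\Big[\frac2\pi\psi\sqrt{1-y^2}\Big],\qquad\mathcal I=[-1,1].$$
The second equality follows by using the Chebyshev polynomials of the second kind as a basis.

In (8), substitute $x=(1+a)/2+qy$. With $\zeta=e^{i\theta}$,
$$x=\tfrac12|1+q\zeta|^2,\quad x-a=q(1+y),\quad 1-x=q(1-y)=\tfrac q2|1-\zeta|^2,\quad a^{-1}-x=\tfrac q{2p}|1-p\zeta|^2.$$
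This gives
$$H_k(r)=q^{k(k+2)}2^{-k(r+1)}p^{-k/2}\,T_k[|f_1|^2],\tag{18}$$
where, for $0<\rho\le1$,
$$f_\rho(\zeta)=(1+q\zeta)^n(1-p\zeta)^{1/2}f^0_\rho(\zeta),\qquad f_\rho^0(\zeta)=(1-\rho\zeta)^{1/2}.$$

We compare this determinant with $T_\ell[|f_1^0|^2]$, where
$$\ell=\Big\lfloor k+\frac{nq}{1+q}\Big\rfloor=\frac{\kappa+qr}{\sqrt2}+O(1)\asymp r.$$
By (12), (13) and the value $G_B(3/2)=2^{1/24}\pi^{1/4}e^{\frac32\zeta_R'(-1)}$,
$$T_\ell[|f_1^0|^2]=\frac{2^{2\ell(\ell+1)}}{\pi^\ell}\prod_{j=0}^{\ell-1}\frac{j!\,(j+1)!\,\Gamma(j+\frac32)}{\Gamma(\ell+j+\frac52)}\sim c_*\ell^{3/8},\qquad c_*=2^{-1/3}\sqrt\pi\,e^{\frac32\zeta_R'(-1)}.\tag{19}$$

The following identity is [23, Proposition 4.1], case (III), with the constant from [23, Proposition 3.3].

**Proposition 4.6** (Basor and Ehrhardt)**.** *Let $f(\zeta)=\exp\sum_{j\ge1}v_j\zeta^j$, where the $v_j$ are real and the series converges near the closed unit disc. Then*
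$$T_k[|f|^2]=\mathcal E[f]\det(1-\mathsf K),\qquad\mathcal E[f]=\exp\sum_{j\ge1}\big(\tfrac12jv_j^2-v_{2j}\big),$$
*where $\mathsf K$ is the trace class operator on square-summable sequences with entries*
$$\mathsf K_{ij}=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{f(\zeta)}{f(1/\zeta)}\,\zeta^{2k+1+i+j}\,d\zeta,\qquad i,j\ge0.$$

The proposition does not apply at $\rho=1$. We therefore set
$$\rho=1-\epsilon,\qquad\epsilon=r^{-3/2}.$$

**Lemma 4.7.** *The ratios $T_k[|f_\rho|^2]/T_k[|f_1|^2]$ and $T_\ell[|f^0_\rho|^2]/T_\ell[|f^0_1|^2]$ are $1+O(r^{-1/2})$.*

*Proof.* We have $|1-\rho\zeta|^2=2\rho(1-y+v_*)$ with $v_*=\epsilon^2/(2\rho)$. The factor $\rho$ changes either determinant by $1+O(r\epsilon)$. It remains to vary $v$ from $0$ to $v_*$ in a weight of the form
$$(1-y+v)^{1/2}(1-y^2)^{1/2}e^{h(y)},\qquad|h'|\le Cr.$$
Equation (11) with $\psi(y)=1+y$ gives
$$\frac12\,\mathbb EL\Big[\frac{1+y}{1-y+v}+\frac{1+y}{1-y}\Big]=k^2+\frac k2+\mathbb EL[(1+y)h']\le Cr^2.$$
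Hence $0\le\partial_v\log Z_k=\frac12\mathbb EL[(1-y+v)^{-1}]\le Cr^2$. The same holds with $\ell$ in place of $k$, and $r^2v_*=O(1/r)$. $\square$

Let $\mathsf K$ be the operator of Proposition 4.6 for $(f_\rho,k)$, and let $A^0$ be the one for $(f^0_\rho,\ell)$.

**Lemma 4.8.** *Uniformly for $s\ge-s_1$, we have $\det(1-\mathsf K)=\det(1-A^0)\,F_1(s)\,(1+o(1))$.*

*Proof.* The idea is that $\mathsf K$ splits into a contribution from $\zeta=1$, which is close to $A^0$, and an Airy contribution from $\zeta=-1$.

*Splitting the operator.* Put $\Lambda=(r/(\sqrt2q))^{1/3}$ and $R=e^{-1/\Lambda}$. Then
$$(2k-\sqrt2\,n)/\Lambda=s+O(1/\Lambda).\tag{20}$$
Let $\mathsf V_\zeta$ be the rank one matrix $(\zeta^{i+j})_{i,j\ge0}$. Its trace norm is $\|\mathsf V_\zeta\|_1=(1-|\zeta|^2)^{-1}$.

Shrink the contour defining $\mathsf K$ to the circle $|\zeta|=R$ and the two sides of the cut $[R,\rho]$. For $A^0$, collapse the contour onto $[0,\rho]$. We obtain $\mathsf K=A+B$ and
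$$A=\frac1\pi\int_R^\rho h(u)\beta(u)u^{2k+1}\mathsf V_u\,du,\qquad A^0=\frac1\pi\int_0^\rho h(u)u^{2\ell+1}\mathsf V_u\,du,\qquad B=\frac1{2\pi i}\oint_{|\zeta|=R}\Psi(\zeta)\mathsf V_\zeta\frac{d\zeta}\zeta,$$
where
$$h(u)=\sqrt{\frac{1-\rho u}{\rho/u-1}}\le\sqrt{\frac{2(1-u)}{\rho-u}},\qquad\beta(u)=\Big(\frac{1+qu}{1+q/u}\Big)^n\Big(\frac{1-pu}{1-p/u}\Big)^{1/2},\qquad\Psi(\zeta)=\frac{f_\rho(\zeta)}{f_\rho(1/\zeta)}\zeta^{2k+2}.$$

*The cut.* For $u=e^{-t}$ we have $\log\frac{1+qu}{1+q/u}=-\frac{2q}{1+q}t+O(t^3)$. By the choice of $\ell$, on $[R,\rho]$,
$$|\beta(u)u^{2k+1}-u^{2\ell+1}|\le C\big(1-u+r(1-u)^3\big)u^{2\ell+1}.$$
The interval $[0,R]$ contributes $O(e^{-cr^{2/3}})$ to the trace norm of $A^0$. Substituting $v=\rho-u$, we get
$$\|A-A^0\|_1\le C\int_0^\infty\big(1+\sqrt{\epsilon/v}\big)\big(1+r(v+\epsilon)^2\big)e^{-crv}\,dv+O(e^{-cr^{2/3}})\le\frac Cr.\tag{21}$$

The integral representation shows that $A^0\ge0$. Also $\|A^0\|\le1$, since $A^0$ is a Hankel operator with a unimodular symbol. Proposition 4.6, Lemma 4.7 and (19) give
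$$\det(1-A^0)=(1-\rho^2)^{3/8}\,T_\ell[|f^0_\rho|^2]\ge c(r\epsilon)^{3/8}.$$
All eigenvalues of $1-A^0$ lie in $[0,1]$, so each is at least this determinant. Thus
$$\|(1-A^0)^{-1}\|\le Cr^{3/16}.\tag{22}$$

*The circle.* Write $\zeta=-Re^{i\varphi}$ with $|\varphi|\le\pi$. The square root factors in $\Psi$ are bounded, because $|1-\rho\zeta|\le C|\zeta-\rho|$ on this circle. Moreover,
$$\log\Big|\frac{1+q\zeta}{1+q/\zeta}\Big|=\frac1\Lambda\Big(\frac{1-q^2}{1-2q\cos\varphi+q^2}-1\Big)+O(\Lambda^{-3}),$$
and the bracket on the right is bounded and at most $\sqrt2-c\varphi^2$. By (20), $\log|\Psi|\le-s-cn\varphi^2/\Lambda+C$. If $n\ge r/4$, then $n/\Lambda\ge c\Lambda^2$. If $n<r/4$, then $s\ge c\Lambda^2$. In both cases,
$$|\Psi(\zeta)|\le C\exp(-s/2-c\Lambda^2\varphi^2).\tag{23}$$
It follows that
$$\|B\|_1\le Ce^{-s/2},\qquad\Lambda|B_{ij}|\le Ce^{-(i+j)/\Lambda}.\tag{24}$$

*Decoupling.* We have $\|\mathsf V_u\mathsf V_\zeta\|_1=|1-u\zeta|^{-1}(1-u^2)^{-1/2}(1-R^2)^{-1/2}$ and $|1-u\zeta|\ge1-R$. Therefore
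$$\|A^0B\|_1\le C\Lambda^{3/2}\int_0^\rho\frac{u^{2\ell+1}\,du}{\sqrt{\rho-u}}\int_{-\pi}^\pi|\Psi|\,d\varphi\le C\Lambda^{1/2}r^{-1/2}\le Cr^{-1/3}.\tag{25}$$
Now
$$1-\mathsf K=(1-A^0)(1-B-\mathsf X),\qquad\mathsf X=(1-A^0)^{-1}(A-A^0+A^0B).$$
By (21), (22) and (25), $\|\mathsf X\|_1\le Cr^{3/16-1/3}\to0$. The Fredholm determinant is Lipschitz on sets bounded in trace norm [29, Theorem 3.4]. Hence
$$\det(1-\mathsf K)=\det(1-A^0)\big(\det(1-B)+o(1)\big).$$

*The Airy limit.* Since $F_1(s)\ge F_1(-s_1)>0$, it remains to show that $\det(1-B)-F_1(s)\to0$ uniformly. It suffices to consider sequences along which $s$ has a limit $s_\infty\in[-s_1,\infty]$. If $s_\infty=\infty$, both terms tend to $1$, by (24).

If $s_\infty$ is finite, then $n/\Lambda^3\to2q^2$. Put $\zeta=-e^{-z/\Lambda}$ with $\mathrm{Re}\,z=1$. The expansion
$$\log\frac{1-qe^{-t}}{1-qe^t}=\sqrt2\,t+\frac{t^3}{6q^2}+O(t^5)$$
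and (20) give $\Psi\to\exp(z^3/3-s_\infty z)$ for each fixed $z$. By (23) and dominated convergence, if $i/\Lambda\to x$ and $j/\Lambda\to y$, then
$$\Lambda(-1)^{i+j}B_{ij}\to\frac1{2\pi i}\int_{1+i\mathbb R}e^{z^3/3-(s_\infty+x+y)z}\,dz=\mathrm{Ai}(s_\infty+x+y).$$
The signs $(-1)^{i+j}$ do not affect the determinant. The second bound in (24) and Hadamard's inequality allow passage to the limit in the Fredholm series. Thus $\det(1-B)\to F_1(s_\infty)$. $\square$

*Proof of (4).* Summing the series in Proposition 4.6 gives
$$\frac{\mathcal E[f_\rho]}{\mathcal E[f_\rho^0]}=(1-q^2)^{-n(n+1)/2}\big[(1+pq)(1+\rho q)\big]^{-n/2}(1-p^2)^{-3/8}(1-\rho p)^{-1/4}.$$
Replacing $\rho$ by $1$ here costs a factor $1+O(r\epsilon)$. We have $1-q^2=2q$ and $1+q=\sqrt2$. So (18), (19), Proposition 4.6 and Lemmas 4.7 and 4.8 yield
$$H_k(r)=c_*\ell^{3/8}\,\frac{q^{k(k+2)}\,2^{-k(r+1)}\,p^{-k/2}\,(2q)^{-n(n+1)/2}}{[\sqrt2(1+pq)]^{n/2}(1-p^2)^{3/8}(1-p)^{1/4}}\,F_1(s)(1+o(1)).$$
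This is (4), after the substitutions
$$k=\kappa-\tfrac12,\qquad n=r-\kappa-\tfrac12,\qquad p=\frac{1-\cos\vartheta}{1+\cos\vartheta},\qquad1+pq=\sqrt2\,\frac{1+\sin\vartheta}{1+\cos\vartheta}.\qquad\square$$

## 5. Watermelon probabilities

### 5.1. Open boundary

By Lemma 3.1, the numerator of (5) tends to $H_k(r)$ and its denominator tends to $D_k[\phi]>0$. This is the first identity in (2).

The strong Szegő theorem [30] states that
$$D_k[e^V]\sim\exp\Big(kV_0+\sum_{n\ge1}n|V_n|^2\Big)\tag{26}$$
for real $V$ with $\sum n|V_n|^2<\infty$. The function $\log\phi=-2\,\mathrm{arsinh}|\sin(\alpha/2)|$ is Lipschitz, so (26) applies to it. Its mean is $-4\mathsf C/\pi$, because $\int_0^{\pi/2}\mathrm{arsinh}(\sin u)\,du=\mathsf C$. This proves the first part of Theorem 2.2.

### 5.2. Closed boundary

Consider (5) with $k+1$ legs. In both matrices, replace each row except the first by its difference with the preceding row, and then do the same for the columns. The divergent constant $\Omega_N$ remains only in the corner entry. By (6), the complementary $k\times k$ blocks tend to
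$$[G(r-k+1+i+j)]\qquad\text{and}\qquad[\delta_{ij}-G(i-j)].$$
Dividing both determinants by $\Omega_N$ gives the second identity in (2). This completes the proof of Theorem 2.1.

For the denominator, note that $1-\phi=\psi^0\sqrt\phi$, where $\psi^0=|1-e^{i\alpha}|$. Widom's theorem [31] gives, for a real even trigonometric polynomial $V$,
$$D_k[\psi^0e^V]\sim G_B(3/2)^2k^{1/4}\exp\Big(kV_0+\sum_{n\ge1}nV_n^2+\tfrac12(V_0-V(0))\Big).\tag{27}$$
We need this for $V=\frac12\log\phi$, which has a corner at the zero of $\psi^0$.

**Lemma 5.1.** *Formula (27) holds for every real even Lipschitz function $V$.*

*Proof.* For an even symbol $\psi$, split the span of $e^{ij\alpha}$, $j=-\frac{k-1}2,\dots,\frac{k-1}2$, into even and odd functions. These two subspaces are orthogonal with respect to $\psi\,d\alpha$. In the variable $y=\cos\alpha$, we get
$$D_k[\psi]=\mathrm{const}_k\cdot Z_{\lceil k/2\rceil}[\psi w_+]\,Z_{\lfloor k/2\rfloor}[\psi w_-],$$
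where $w_\pm$ are Jacobi weights on $[-1,1]$ with exponents $\pm\frac12$.

Put $\Theta_k(V)=\log D_k[\psi^0e^V]-\log D_k[\psi^0]-\log D_k[e^V]$. Differentiate $\Theta_k$ along the segment from $V$ to another even function $\tilde V$. Since $\psi^0=\sqrt{2(1-y)}$, Lemma 4.2 applies to each of the two factors and gives
$$|\Theta_k(V)-\Theta_k(\tilde V)|\le2\int_0^\pi|V'-\tilde V'|\,d\alpha.$$
For trigonometric polynomials, (26) and (27) say that $\Theta_k(V)\to\frac12(V_0-V(0))$. The Fejér means of a Lipschitz function converge to it uniformly, and their derivatives converge in $L^1$. So this limit extends to Lipschitz $V$. Together with (26), and with (27) for $V=0$, it proves the lemma. $\square$

For $V=\frac12\log\phi$ we have $V(0)=0$, $V_0=-2\mathsf C/\pi$ and $\sum nV_n^2=\frac14\log E$. This proves the second part of Theorem 2.2.

### 5.3. The power law and the free energy

*Proof of Corollary 2.3.* (a) By (2), both ratios equal $H_k(r)r^{k(k+1)}/M_k$. We may assume that $r$ is large, and then (3) applies with error $O(1/r)$. The shifts $i+j-k-\frac32$ in $S_k(r)$ are symmetric about zero and have absolute value at most $k$. Their squares sum to $k(k+1)(2k^2+2k-1)/12$. Hence
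$$\log\frac{S_k(r)\,r^{k(k+1)}}{M_k}=\frac{k^4}{12r^2}+O\Big(\frac{k^3}{r^2}+\frac{k^6}{r^4}\Big).$$
On $[x_*,1]$ we have $|g(x)|\le C(1-x)^2\le C\tau^2$, so (17) is $O(k\tau^2)$. Since $\lambda,\mu=O(\tau)$, the logarithm of the square bracket in (3) is $O(\tau^2)$. This proves (a).

(b) Direct differentiation shows that $Q_--Q_+$ and its first two derivatives vanish at $q$. Also $Q_+'''=0$ and $Q_-'''(q)=2/(q(1-q^2))=q^{-2}$.

By Theorem 2.2, the logarithms of the denominators in (2) are $O(k)$. For $s\ge-s_0$ the estimate then follows from (4), since $k\asymp r$ there, and $r^2(Q_--Q_+)=O(1)$ when $-s_0\le s\le0$.

For $s\le-s_0$, write
$$S_k(r)=\pi^{-k}\,\frac{G_B(\kappa+\frac12)\,G_B(\kappa+\frac32)\,G_B(r+\frac12)\,G_B(r+\frac32)}{G_B(r-\kappa+1)\,G_B(r+\kappa+1)}.$$
By (13), $\log S_k(r)=r^2Q_-(\tau)+O(k+\log r)$. The expression (17) is $O(k)$, because $\log\chi(1)=O(1)$ and $\log\chi(-\tau)=O(\tau)$. The square bracket in (3) has logarithm $O(\log r)$, because $1-\lambda\ge c\sqrt\delta\ge cr^{-1/3}$. This proves (b). $\square$
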